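\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\newcommand{\esp}[1]{\mathbf E\left[#1\right]}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\lS}{\check{\operatorname{S}}_2}
\newcommand{\lF}{\check F}
\newcommand{\bfs}{\check{\operatorname{G}}_2W_{\eta,p}}
\newcommand{\cA}{\mathcal A}
\newcommand{\eB}{\mathbb B}
\newcommand{\var}{\mathrm{var}}

\begin{document}
\title{Lindeberg's method for rough paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coutin and Decreusefond used Stein's method to estimate the rate of convergence in Donsker's theorem for random walks enriched with their L\'evy area, in the fractional Sobolev space of indices $(\eta,p)$. We give a short proof of their main theorem by Lindeberg's replacement method. It needs no moment estimate on the area, assumes only three moments for the steps, and improves the exponent of the rate by $1/p$.
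\end{abstract}

\maketitle

\section{Introduction}

Let $X^m$ be the affine interpolation on $[0,1]$ of a normalized random walk with $m$ centered steps. By Donsker's theorem \cite{Donsker}, $X^m$ converges in law to a Brownian motion $B$. Under higher moment assumptions, Lamperti \cite{Lamperti} obtained the convergence in H\"older topologies, and Breuillard, Friz and Huesmann \cite{BFH} showed that it persists when the paths are enriched with their iterated integrals. On the quantitative side, Barbour \cite{Barbour} found the rate $m^{-1/2}\log m$ for smooth functionals of the path alone. His proof goes through a Gaussian random walk, which lives in the same finite dimensional space as the original one.

Coutin and Decreusefond \cite{CD} carried this program over to enriched paths. Let $\lS(x)$ be the path $x$ together with its area, and let $B^m$ be the affine interpolation of $B$ with mesh $1/m$. Their main theorem \cite[Theorem 3.1]{CD} states that if $p\ge3$, $0<\eta-1/p<1/2$ and the steps $X_a$ belong to $L^p$, then
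\begin{equation}\label{eq:CD}
\sup_{F\in\Sigma_{\eta,p}}\esp{F(\lS(B^m))}-\esp{F(\lS(X^m))}\le c\,\|X_a\|_{L^p}^3\,m^{-(1/2-\eta)}.
\end{equation}
Here $\Sigma_{\eta,p}$ consists of functions which are Lipschitz for a fractional Sobolev distance and whose second derivative is Lipschitz too, in a sense recalled below. Their argument relies on abstract Wiener spaces, the Malliavin gradient, the Stein--Dirichlet representation through the Ornstein--Uhlenbeck semi-group, and Burkholder--Davis--Gundy estimates for the area.

The purpose of this note is to prove \eqref{eq:CD} with three tools only: Taylor's formula, Doob's $L^2$ inequality and the identity $\E[\varphi'(\gamma)]=\E[\gamma\varphi(\gamma)]$ for a standard Gaussian variable $\gamma$. The proof gives the better bound $c\,\E[|X_a|^3]\,m^{-(1/2-\eta+1/p)}$.

Following Lindeberg \cite{Lindeberg}, we exchange the steps for Gaussian ones, one at a time. This is not enough by itself. Changing one step moves the area by about $m^{-1/2}$, and the distance involves the square root of the area. A direct comparison therefore stops at the rate $m^{-1/4}$, which misses \eqref{eq:CD} when $\eta<1/4$ (see Remark~\ref{rem:quarter}). The remedy is to spread the step being exchanged over the next $1,2,4,\dots$ steps. These are Gaussian, so each doubling is controlled by one integration by parts, and the errors form a geometric series. A crude deterministic bound on the area then suffices.

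Several ingredients come from earlier work. That the small factor is to be found in the $L^2$ norm of a step is an observation of \cite{CD}. Smoothing by the Gaussian summands in Lindeberg's scheme is classical, see Bergstr\"om \cite{Bergstrom} and Bolthausen \cite{Bolthausen}. For paths without area, an averaging in time at a single scale is combined with Gaussian smoothing by Coutin and Decreusefond \cite{CD2} and by Barbour, Ross and Zheng \cite{BRZ}. They treat Lipschitz functionals and obtain slower rates. We have not found the dyadic spreading of a step in the literature.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:rate} describes the test functions and states the theorem, together with a corollary in which $B^m$ is replaced by $B$. Section~\ref{sec:lindeberg} contains the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fractional Sobolev spaces}

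Throughout, we fix
\[
d\ge1,\qquad p\ge2,\qquad 1/p<\eta<1,\qquad \alpha=\eta-1/p,
\]
and $c$ stands for constants which depend only on $d$, $\eta$ and $p$. Paths are defined on $[0,1]$ and start from $0$. With $\dif\mu(s,t)=|t-s|^{-1-\eta p}\dif s\dif t$ on $[0,1]^2$, the norm of $W_{\eta,p}$ is given by
\[
\|x\|_{\eta,p}^p=\int_0^1|x(t)|^p\dif t+\iint|x(t)-x(s)|^p\dif\mu(s,t).
\]
For a piecewise affine path $x$ in $\R^d$, we also use the total variation $\|x\|_\var=\|\dot x\|_{L^1}$ and the Cameron--Martin norm $\|x\|_H=\|\dot x\|_{L^2}$. Note that $\|x\|_\infty\le\|x\|_\var\le\|x\|_H$.

\subsection{Rough paths}

For $u,v\in\R^d$, let $[u,v]=u\otimes v-v\otimes u$. A piecewise affine path $x$ is enriched into
\[
\lS(x)(t)=\Bigl(x(t),\ \int_0^t[x(r),\dif x(r)]\Bigr).
\]
The same formula, with a Stratonovich integral, defines the enriched Brownian motion $\log\eB$. If $w=(w_1,w_2)$ is a continuous path whose components take their values in $\R^d$ and in the antisymmetric tensors, its area between $s$ and $t$ is $A_{s,t}(w)=w_2(t)-w_2(s)-[w_1(s),w_1(t)]$. The distance of \cite{CD} is
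\[
\rho(w,w')=\|w_1-w_1'\|_{\eta,p}+\Bigl(\iint|A_{s,t}(w)-A_{s,t}(w')|^{p/2}\dif\mu(s,t)\Bigr)^{1/p},
\]
and $\bfs$ is the space of paths at finite distance from $0$. For piecewise affine paths, we abbreviate $\rho(x,y)=\rho(\lS(x),\lS(y))$ and
\[
A_{s,t}(x)=A_{s,t}(\lS(x))=\int_s^t[x(r)-x(s),\dif x(r)].
\]

\section{Rate of convergence}\label{sec:rate}

\subsection{Reduction to finite dimension}

Let $(e_i)$ be the canonical basis of $\R^d$ and $\cA=\{1,\dots,d\}\times\{1,\dots,m\}$. For $a=(i,k)\in\cA$, set
\[
h_a(t)=\sqrt m\int_0^t\mathbf 1_{((k-1)/m,\,k/m]}(r)\dif r\ e_i .
\]
The $h_a$ are orthonormal for $\|\cdot\|_H$ and satisfy $\|h_a\|_{L^2}\le\|h_a\|_\var=m^{-1/2}$. They span the space $V_m$ of paths which are affine between consecutive multiples of $1/m$. We write $V_m^i$ for the span of $h_{i,1},\dots,h_{i,m}$.

Let $(X_a)$ be independent, identically distributed real random variables with mean $0$ and variance $1$. The random walk and the interpolated Brownian motion, denoted by $X^\cA$ and $B_V$ in \cite{CD}, are
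\[
X^m=\sum_{a\in\cA}X_ah_a\qquad\text{and}\qquad B^m=\sum_{a\in\cA}Z_ah_a .
\]
The $Z_a$ are independent standard Gaussian variables, which we take independent of the $X_a$.

\begin{definition}\label{def:sigma}
A function $F:\bfs\to\R$ belongs to $\Sigma_{\eta,p}$ if it is $1$-Lipschitz for $\rho$ and if, for every $m$, the restriction $f$ of $\lF=F\circ\lS$ to $V_m$ is twice differentiable with
\begin{equation}\label{eq:hyp}
\bigl|D^2f(y+g)[u,v]-D^2f(y)[u,v]\bigr|\le\|u\|_{L^2}\|v\|_{L^2}\,\rho(y,y+g)
\end{equation}
for all $y,g,u,v\in V_m$.
\end{definition}

\begin{remark}
In \cite[Definition 3.2]{CD}, the second derivative $D^2f(y)[u,v]$ is written $\langle\nabla^{(2)}\lF(y),u\otimes v\rangle$. Inequality \eqref{eq:hyp} is imposed there at every $y\in W_{\eta,p}$ and for every Cameron--Martin shift $g$, together with an integrability condition on $\nabla^{(2)}\lF$. We have kept only what concerns piecewise affine paths, so our class contains the original one.
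\end{remark}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
If $X_a$ belongs to $L^3$, then for every $m\ge1$,
\begin{equation}\label{eq:main}
\sup_{F\in\Sigma_{\eta,p}}\Bigl|\esp{F(\lS(B^m))}-\esp{F(\lS(X^m))}\Bigr|\le c\,\esp{|X_a|^3}\,m^{-(1/2-\alpha)}.
\end{equation}
\end{theorem}

This contains \eqref{eq:CD} in its whole range. Indeed, $p\ge3$ and $0<\eta-1/p<1/2$ imply $1/p<\eta<1$, and we have $\alpha<\eta$ and $\E[|X_a|^3]\le\|X_a\|_{L^p}^3$.

The same rate holds for the Brownian motion itself. This complement plays no role in the proof of the theorem.

\begin{corollary}\label{cor:BM}
If moreover $\eta<1/2$, then \eqref{eq:main} remains true with $\log\eB$ in place of $\lS(B^m)$.
\end{corollary}

\section{Lindeberg method}\label{sec:lindeberg}

Fix $F\in\Sigma_{\eta,p}$ and let $f$ be the restriction of $\lF$ to $V_m$. On this finite dimensional space, $A_{s,t}$ is a quadratic map with coefficients $O(|t-s|^2)$, and $|t-s|^p$ is $\mu$-integrable. Hence $\rho$ is continuous, and $\rho(0,\lambda y)=|\lambda|\rho(0,y)$. By \eqref{eq:hyp}, $D^2f$ is then continuous with at most linear growth. Since $X_a\in L^3$, this justifies all the expectations below, and differentiation under them.

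Order $\cA$ lexicographically and put
\begin{gather*}
Y_a=\sum_{b<a}X_bh_b+\sum_{b>a}Z_bh_b,\\
R_a(x)=\esp{f(Y_a+x)-f(Y_a)-Df(Y_a)[x]-\tfrac12D^2f(Y_a)[x,x]},\quad x\in V_m.
\end{gather*}
The differences $f(Y_a+X_ah_a)-f(Y_a+Z_ah_a)$ add up to $f(X^m)-f(B^m)$. As $X_a$ and $Z_a$ are independent of $Y_a$ and have the same first two moments,
\begin{equation}\label{eq:lindeberg}
\esp{f(X^m)}-\esp{f(B^m)}=\sum_{a\in\cA}\esp{R_a(X_ah_a)-R_a(Z_ah_a)}.
\end{equation}

\subsection{Technical lemmas}

The first lemma is deterministic. It is the only estimate on the area that we need.

\begin{lemma}\label{lem:area}
For $y\in V_m$ and $g\in V_m^i$,
\[
\rho(y,y+g)\le c\,m^\alpha\bigl(\|y\|_\infty+\|g\|_\var\bigr).
\]
\end{lemma}

\begin{proof}
Since $g$ moves along a line, it has no area. Fubini's theorem then gives, for $s<t$,
\begin{equation}\label{eq:cross}
A_{s,t}(y+g)-A_{s,t}(y)=\int_s^t[2y(r)-y(s)-y(t),\dif g(r)].
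\end{equation}
Let $N=\|y\|_\infty+\|g\|_\var$, $\tau=1\wedge m(t-s)$ and $\omega(s,t)=\int_s^t|\dot g|$. The slopes of $y$ and $g$ are at most $2mN$ and $mN$. Thus $|2y(r)-y(s)-y(t)|\le4N\tau$ on $[s,t]$, and $\omega\le N\tau$. As $p\ge2$,
\[
|g(t)-g(s)|^p+|A_{s,t}(y+g)-A_{s,t}(y)|^{p/2}\le\omega^p+c\,(N\tau\omega)^{p/2}\le c\,(N\tau)^{p-1}\omega .
\]
Furthermore, $\int_0^{1-\ell}\omega(s,s+\ell)\dif s\le N\ell$ and $\|g\|_{L^p}\le N$, so that
\[
\rho(y,y+g)^p\le c\,N^p\Bigl(1+\int_0^\infty(1\wedge m\ell)^{p-1}\ell^{-\eta p}\dif\ell\Bigr)\le c\,N^pm^{\eta p-1}.
\]
The integral converges because $1/p<\eta<1$, and its dependence on $m$ follows by scaling.
\end{proof}

With \eqref{eq:hyp}, we obtain for $x,y\in V_m$ and $g\in V_m^i$,
\begin{equation}\label{eq:hess}
\bigl|D^2f(y+g)[x,x]-D^2f(y)[x,x]\bigr|\le c\,m^\alpha\bigl(\|y\|_\infty+\|g\|_\var\bigr)\|x\|_{L^2}^2 .
\end{equation}
The second lemma shows that, in the directions where $Y_a$ is Gaussian, the derivative of $R_a$ obeys the same bound as $R_a$.

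\begin{lemma}\label{lem:R}
Let $a=(i,k)$, let $x\in V_m^i$, and let $u$ be in the span of $(h_{i,l},\ l>k)$. Then
\begin{align}
|R_a(x)|&\le c\,m^\alpha(1+\|x\|_\var)\,\|x\|_{L^2}^2,\label{eq:R}\\
|DR_a(x)[u]|&\le c\,m^\alpha(1+\|x\|_\var)\,\|x\|_{L^2}^2\,\|u\|_H.\label{eq:DR}
\end{align}
\end{lemma}

\begin{proof}
The values of $Y=Y_a$ at the multiples of $1/m$ form a martingale, so $\E[\|Y\|_\infty^2]\le4d$ by Doob's inequality. Set
\[
\Phi(y)=f(y+x)-f(y)-Df(y)[x]=\int_0^1(1-\theta)\,D^2f(y+\theta x)[x,x]\dif\theta .
\]
Then
\[
R_a(x)=\int_0^1(1-\theta)\,\esp{\bigl(D^2f(Y+\theta x)-D^2f(Y)\bigr)[x,x]}\dif\theta,
\]
and \eqref{eq:R} follows from \eqref{eq:hess}.

For \eqref{eq:DR}, we may assume that $\|u\|_H=1$. The variable $\gamma=\langle Y,u\rangle_H$ is standard Gaussian and independent of $Y'=Y-\gamma u$. Differentiate the definition of $R_a$ and integrate by parts in $\gamma$:
\begin{align*}
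DR_a(x)[u]&=\esp{D\Phi(Y)[u]}=\esp{\gamma\,\Phi(Y)}\\
&=\int_0^1(1-\theta)\,\esp{\gamma\,\bigl(D^2f(Y'+\gamma u+\theta x)-D^2f(Y')\bigr)[x,x]}\dif\theta .
\end{align*}
The subtracted term has mean zero, by independence. Now apply \eqref{eq:hess} with $y=Y'$ and $g=\gamma u+\theta x\in V_m^i$. Since $\|u\|_\infty\le\|u\|_\var\le1$,
\[
\|Y'\|_\infty+\|g\|_\var\le\|Y\|_\infty+2|\gamma|+\|x\|_\var,
\]
and the Cauchy--Schwarz inequality yields \eqref{eq:DR}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sum in \eqref{eq:lindeberg} has $dm$ terms, and $\E[|X_a|^3]\ge1$. It is thus enough to prove that for $a=(i,k)$ and $\lambda\in\R$,
\begin{equation}\label{eq:goal}
|R_a(\lambda h_a)|\le c\,m^{\alpha-3/2}\,(\lambda^2+|\lambda|^3).
\end{equation}
For $|\lambda|>\sqrt m$, this follows from \eqref{eq:R}, since $\|h_a\|_{L^2}\le\|h_a\|_\var=m^{-1/2}$.

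Assume that $|\lambda|\le\sqrt m$. With the convention $h_{i,l}=0$ for $l>m$, let
\[
u_n=\frac1n\sum_{l=1}^nh_{i,k+l}\qquad\text{and}\qquad v_n=h_a-u_n .
\]
The $i$-th coordinates of $h_a$ and $u_n$ are non-decreasing with values in $[0,m^{-1/2}]$, and they agree outside $[(k-1)/m,(k+n)/m]$. Hence
\[
\|u_n\|_H\le n^{-1/2},\qquad\|\lambda v_n\|_\var\le2,\qquad\|v_n\|_{L^2}^2\le2\,(n\wedge m)\,m^{-2}.
\]
By \eqref{eq:R}, $|R_a(\lambda v_1)|\le c\,m^{\alpha-2}\lambda^2$. The segment from $\lambda v_n$ to $\lambda v_{2n}$ has direction $\lambda(u_n-u_{2n})$, so we can integrate \eqref{eq:DR} along it. By convexity of the norms,
\[
|R_a(\lambda v_{2n})-R_a(\lambda v_n)|\le c\,m^{\alpha-2}\,|\lambda|^3\,n^{-1/2}(n\wedge m).
\]
Finally, $v_n$ tends to $h_a$ and $\sum_{j\ge0}2^{-j/2}(2^j\wedge m)\le c\sqrt m$. Summing over $n=1,2,4,\dots$ gives \eqref{eq:goal}.
\end{proof}

\begin{remark}\label{rem:quarter}
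Here is why the step has to be spread. Let $d\ge2$ and $a=(1,k)$ with $k$ close to $m/2$. For $s<1/4$ and $t>3/4$, formula \eqref{eq:cross} gives
\[
A_{s,t}(y+h_a)-A_{s,t}(y)=m^{-1/2}\,[2\bar y-y(s)-y(t),e_1],
\]
where $\bar y$ is the mean of $y$ over $[(k-1)/m,k/m]$. For a typical path of the walk the bracket is of order one, so $\rho(y,y+h_a)$ is at least of order $m^{-1/4}$. Applying \eqref{eq:hyp} only with $g$ proportional to $h_a$ thus cannot give \eqref{eq:CD} for $\eta<1/4$. This restriction also appears to affect the estimate of the term $A_2$ in \cite[Section 4.2]{CD}.
\end{remark}

\subsection{From the interpolation to the Brownian motion}

We use the convergence of affine interpolations in the rough path sense \cite[Section 13.3]{FV}: for $\beta<1/2$, as $n\to\infty$,
\[
\E\sup_{s<t}\frac{|(B^n-B)(t)-(B^n-B)(s)|+|A_{s,t}(B^n)-A_{s,t}(\log\eB)|^{1/2}}{|t-s|^\beta}\longrightarrow0 .
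\]
Taking $\beta\in(\eta,1/2)$ shows that $\E[\rho(\lS(B^n),\log\eB)]$ tends to $0$.

\begin{proof}[Proof of Corollary~\ref{cor:BM}]
Since $F$ is Lipschitz, $\E[\lF(B^n)]$ tends to $\E[F(\log\eB)]$. Since $\alpha<1/2$, it suffices to prove that
\begin{equation}\label{eq:double}
\bigl|\E[\lF(B^{2n})]-\E[\lF(B^n)]\bigr|\le c\,n^{\alpha-1/2}
\end{equation}
and to sum over $n=m,2m,4m,\dots$

By L\'evy's construction, $B^{2n}=B^n+\sum_{j=1}^{dn}\gamma_jg_j$, where the $\gamma_j$ are independent standard Gaussian variables, independent of $B^n$. Each $g_j\in V_{2n}$ is a tent function along one coordinate, with $\|g_j\|_\var=n^{-1/2}$ and $\|g_j\|_{L^2}\le1/n$. For $y\in V_{2n}$, let
\[
\varphi(\lambda)=\lF(y+\lambda g_j)\qquad\text{and}\qquad M=n^{\alpha-2}(\|y\|_\infty+\sqrt n).
\]
Lemma~\ref{lem:area} and the Lipschitz property give $|\varphi(n)-2\varphi(0)+\varphi(-n)|\le c\,n^2M$. Hence $|\varphi''|\le cM$ at some point of $[-n,n]$. By \eqref{eq:hess}, $|\varphi''(\lambda)-\varphi''(0)|\le cM(1+|\lambda|/n)$. It follows that $|\varphi''(\lambda)|\le cM(1+|\lambda|)$ on $\R$, and Taylor's formula yields $|\E[\varphi(\gamma_j)]-\varphi(0)|\le cM$.

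Apply this conditionally on $y=B^n+\sum_{l<j}\gamma_lg_l$. Each coordinate of $y$ is an affine interpolation of the corresponding coordinate of $B$, so $\E[M]\le c\,n^{\alpha-3/2}$. The sum over $j$ gives \eqref{eq:double}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Barbour} A.~D. Barbour, \emph{Stein's method for diffusion approximations}, Probab. Theory Related Fields \textbf{84} (1990), 297--322.

\bibitem{BRZ} A.~D. Barbour, N.~Ross and G.~Zheng, \emph{Stein's method, smoothing and functional approximation}, Electron. J. Probab. \textbf{29} (2024); arXiv:2106.01564.

\bibitem{Bergstrom} H.~Bergstr\"om, \emph{On the central limit theorem}, Skand. Aktuarietidskr. \textbf{27} (1944), 139--153.

\bibitem{Bolthausen} E.~Bolthausen, \emph{Exact convergence rates in some martingale central limit theorems}, Ann. Probab. \textbf{10} (1982), 672--688.

\bibitem{BFH} E.~Breuillard, P.~Friz and M.~Huesmann, \emph{From random walks to rough paths}, Proc. Amer. Math. Soc. \textbf{137} (2009), 3487--3496.

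\bibitem{CD} L.~Coutin and L.~Decreusefond, \emph{Stein's method for rough paths}, Potential Anal. \textbf{53} (2020), 387--406. Statements and numbering refer to arXiv:1707.01269.

\bibitem{CD2} L.~Coutin and L.~Decreusefond, \emph{Donsker's theorem in Wasserstein-1 distance}, Electron. Commun. Probab. \textbf{25} (2020); arXiv:1904.07045.

\bibitem{Donsker} M.~D. Donsker, \emph{An invariance principle for certain probability limit theorems}, Mem. Amer. Math. Soc. \textbf{6} (1951).

\bibitem{FV} P.~Friz and N.~Victoir, \emph{Multidimensional stochastic processes as rough paths}, Cambridge Studies in Advanced Mathematics, vol.~120, Cambridge University Press, 2010.

\bibitem{Lamperti} J.~Lamperti, \emph{On convergence of stochastic processes}, Trans. Amer. Math. Soc. \textbf{104} (1962), 430--435.

\bibitem{Lindeberg} J.~W. Lindeberg, \emph{Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung}, Math. Z. \textbf{15} (1922), 211--225.

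\end{thebibliography}

\end{document}
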